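\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{questionA}{Question A}
\newtheorem*{questionB}{Question B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb R}

\title{Characterizing the Daugavet property by square-zero operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a real Banach space of dimension at least two has the
Daugavet property as soon as $\|\Id+T\|=1+\|T\|$ for all rank-one
operators $T$ with $T^2=0$. Such operators are limits of squares, and
also of negatives of squares, of rank-one operators. We thus obtain one
short, self-contained proof of both halves of a theorem of Langemets
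(2026): the positive and the negative square Daugavet properties are
each equivalent to the Daugavet property.
\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces in this note are real, and the zero operator is
counted among the rank-one operators. A bounded operator $T$ on a
Banach space $X$ satisfies the \emph{Daugavet equation} if
\begin{equation}\tag{DE}\label{eq:DE}
  \|\Id+T\|=1+\|T\|.
\end{equation}
Daugavet~\cite{Daugavet1963} found that all compact operators on
$C[0,1]$ do so. When \eqref{eq:DE} holds for all rank-one operators,
$X$ is said to have the \emph{Daugavet property}. We refer to Kadets,
Shvidkoy, Sirotkin, and Werner~\cite{KSSW2000} for the basic theory.

Kadets, Mart\'in, and Mer\'i~\cite{KMM2007} considered the apparently
weaker requirement that, for a fixed sign $\sigma\in\{-1,1\}$, all
rank-one operators $T$ satisfy
\begin{equation}\label{eq:square}
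  \|\Id+\sigma T^2\|=1+\|T^2\|.
\end{equation}
In the terminology of Oikhberg~\cite{Oikhberg2007}, this is the
\emph{positive} ($\sigma=1$) or \emph{negative} ($\sigma=-1$)
\emph{square Daugavet property}.

\begin{questionA}[{\cite{KMM2007}}]
If $\dim X>1$ and $X$ has one of the two square Daugavet properties,
must $X$ have the Daugavet property?
\end{questionA}

A space is \emph{extremely non-complex} when all of its bounded
operators satisfy \eqref{eq:square} with $\sigma=1$. The first
infinite-dimensional examples are due to Koszmider, Mart\'in, and
Mer\'i~\cite{KMM2009}. For this class, Mart\'in and Mer\'i raised the
following special case of Question~A.

\begin{questionB}[{\cite{MM2011}}]
Is $\R$ the only extremely non-complex space that fails the Daugavet
property?
\end{questionB}

After partial results on the geometry of the unit ball
in~\cite{Oikhberg2007,MM2011}, Langemets~\cite{Langemets2026} showed
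that the answer to both questions is yes. His proof goes through
characterizations by slices and uses a separate argument for each sign.
The one for $\sigma=1$ relies on the connectedness of the unit sphere.

We give a simpler proof, based on a condition which both square
properties imply and in which the sign no longer appears. In the
statement below, the equivalence of (i)--(iii) and the last assertion
form the main theorem of~\cite{Langemets2026}. The sufficiency of (iv)
is, as far as we know, new.

\begin{theorem*}
For a real Banach space $X$ with $\dim X>1$, these four conditions are
equivalent:
\begin{itemize}
\item[(i)] the Daugavet property;
\item[(ii)] the positive square Daugavet property;
\item[(iii)] the negative square Daugavet property;
\item[(iv)] every rank-one operator $T$ on $X$ with $T^2=0$
satisfies~\eqref{eq:DE}.
\end{itemize}
All of them hold if $X$ is extremely non-complex.
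\end{theorem*}

The proof is in Section~\ref{sec:main} and uses no outside result
except the Hahn--Banach theorem. Its only lemma adapts an idea
from~\cite{Langemets2026}, that of adding to a given functional a
multiple of an almost norming one. Section~\ref{sec:comparison}
describes what is borrowed and which steps have been removed.

\section{Main results}\label{sec:main}

The unit spheres of $X$ and of its dual $X^*$ are denoted by $S_X$ and
$S_{X^*}$. Given $f\in X^*$ and $x\in X$, let $f\otimes x$ be the
operator $y\mapsto f(y)x$. Every rank-one operator has this form, and
\[
  \|f\otimes x\|=\|f\|\,\|x\|,
  \qquad
  (f\otimes x)^2=f(x)\,f\otimes x.
\]
Both sides of \eqref{eq:DE} are continuous in $T$, so the equation
passes to norm limits.

\subsection{Reduction to square-zero operators}

Condition (i) implies (ii) and (iii), because $\pm T^2$ are rank-one
operators whenever $T$ is. An extremely non-complex space satisfies
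(ii) by definition. The next implication is part
of~\cite[Proposition~4.9]{KMM2007}, and we include its proof.

\begin{proof}[Proof that each of \textup{(ii)} and \textup{(iii)}
implies \textup{(iv)}]
Let $\sigma$ be the sign for which \eqref{eq:square} is assumed, and
let $T=f\otimes x\ne0$ with $f(x)=0$. Pick $v\in X$ with $f(v)=\sigma$
and put $R_n=f\otimes(nx+v/n)$. The operators
$\sigma R_n^2=f\otimes(x+v/n^2)$ satisfy \eqref{eq:DE} and converge to
$T$, so $T$ satisfies \eqref{eq:DE} too.
\end{proof}

\subsection{From square-zero operators to the Daugavet property}

It remains to deduce (i) from (iv). We do so by applying the following
lemma twice.

\begin{lemma}\label{lem:step}
Assume \textup{(iv)}. Let $f\in S_{X^*}$ and $x,z\in X$ be such that
\[
  f(x)<0\qquad\text{and}\qquad\|x-z\|<\|z\|.
\]
If $f\otimes z$ satisfies \eqref{eq:DE}, then so do $f\otimes x$ and
$-f\otimes x$.
\end{lemma}

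\begin{proof}
Since $\|\Id+f\otimes z\|=1+\|z\|$, there are $y_n\in S_X$ and
$g_n\in S_{X^*}$ with
\[
  g_n(y_n)+f(y_n)\,g_n(z)\longrightarrow1+\|z\|.
\]
Changing the signs of both $y_n$ and $g_n$ where needed, we may assume
that $f(y_n)\ge0$. As $z\ne0$, the convergence forces
\[
  g_n(y_n)\to1,\qquad f(y_n)\to1,\qquad g_n(z)\to\|z\|.
\]
In particular, $\liminf_n g_n(x)\ge\|z\|-\|x-z\|>0$. After discarding
finitely many terms, the numbers $t_n=-f(x)/g_n(x)$ therefore form a
bounded positive sequence.

The functional $h_n=f+t_ng_n$ vanishes at $x$, so (iv) applies to both
operators $\pm h_n\otimes x$. For either sign, we get
\begin{align*}
  \|\Id\pm f\otimes x\|
  &\ge\|\Id\pm h_n\otimes x\|-t_n\|x\|\\
  &=1+\bigl(\|h_n\|-t_n\bigr)\|x\|\\
  &\ge1+\bigl(f(y_n)-t_n(1-g_n(y_n))\bigr)\|x\|
  \longrightarrow1+\|x\|,
\end{align*}
where the last inequality is $\|h_n\|\ge h_n(y_n)$. The opposite
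estimate is the triangle inequality.
\end{proof}

\begin{proof}[Proof that \textup{(iv)} implies \textup{(i)}]
A rank-one operator not covered by (iv) can be written as
$\pm f\otimes x$ with $f\in S_{X^*}$ and $f(x)<0$. Since $\dim X>1$,
there is $u\in\ker f$ with $\|u\|>\|x\|$. As
$\|x+u\|+\|x-u\|\ge2\|u\|$, we may choose the sign of $u$ so that
$\|x+u\|\ge\|u\|$. For $0<\varepsilon<1$, we then have
\[
  \|(x+u)-u\|<\|u\|
  \qquad\text{and}\qquad
  \|(x+\varepsilon u)-(x+u)\|<\|x+u\|,
\]
and $f(x+u)=f(x+\varepsilon u)=f(x)<0$. By (iv), the operator
$f\otimes u$ satisfies \eqref{eq:DE}. Lemma~\ref{lem:step} carries the
equation first to $f\otimes(x+u)$, and from there to
$\pm f\otimes(x+\varepsilon u)$. Letting $\varepsilon\to0$ gives
\eqref{eq:DE} for $\pm f\otimes x$, which completes the proof of the
theorem.
\end{proof}

\begin{remark}
The dimension was used only to find a nonzero vector in $\ker f$. It
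cannot be dispensed with, since $\R$ satisfies (ii) and (iv) but not
(i); compare~\cite[Remark~2.3]{Langemets2026}. Taking $T=\Id$ shows that
$\R$ fails (iii) as well. Hence (i) and (iii) are equivalent in every
dimension, which is~\cite[Corollary~2.7]{Langemets2026}.
\end{remark}

\section{Comparison with the original proof}\label{sec:comparison}

The proof in~\cite{Langemets2026} first restates (i)--(iii) in terms of
slices, using~\cite[Lemma~2.2]{KSSW2000}
and~\cite[Proposition~4.9]{KMM2007}. For the positive sign, it shows
that the slice condition passes from a unit vector to all unit vectors
at distance less than $1/2$. The condition therefore holds on a
nonempty clopen subset of the connected set
$S_X$~\cite[Theorem~2.2]{Langemets2026}. A second argument deals with
the negative sign~\cite[Theorem~2.6]{Langemets2026}. Both arguments
replace $f$ by $f+2g$, where $g$ is chosen so that $\|f+2g\|$ is close
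to $3$ and $(f+2g)(x)$ has the required sign.

Lemma~\ref{lem:step} takes from~\cite{Langemets2026} both this
perturbation and the plan of passing from one vector to another. The
main change is that the coefficient of $g$ is chosen to make the
perturbed functional \emph{vanish} at $x$. Three parts of the original
proof are no longer needed.
\begin{itemize}
\item[(a)] \emph{The distinction between the signs.} The hypothesis is
applied only to square-zero operators, a class invariant under
$T\mapsto-T$. One estimate thus settles both square properties, and it
proves the sufficiency of (iv) as well.
\item[(b)] \emph{The connectedness argument.} With a free coefficient
and no normalization of vectors, one step from $z$ covers any distance
less than $\|z\|$. The explicit chain $u$, $x+u$, $x+\varepsilon u$ is
then enough.
\item[(c)] \emph{The slice characterizations.} We return from $h_n$ to
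$f$ by the triangle inequality for the operator norm. No point has to
be selected in a slice of the perturbed functional, and no tolerances
have to be matched.
\end{itemize}

\begin{remark}
The separate treatment of the negative sign in~\cite{Langemets2026}
also yields a pointwise result outside the main theorem, namely that
negative square points are Daugavet points. We do not reprove it. Our
argument moves the vector $x$, and any argument from (iv) has to.
Indeed, for the point $x=(1,0)\in\ell_\infty^2$
of~\cite[Example~3.4]{Langemets2026}, the operator $f\otimes x$
satisfies \eqref{eq:DE} whenever $f(x)=0$, but not for $f=(-1,0)$.
\end{remark}

\section*{AI disclosure statement}
This note, including its proofs, was produced by Claude, an AI system
developed by Anthropic.

\end{document}
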